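\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{euscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\B}{\EuScript{B}}
\newcommand{\F}{\EuScript{F}}
\newcommand{\NN}{\EuScript{N}}
\newcommand{\PP}{\EuScript{P}}
\newcommand{\QQ}{\EuScript{Q}}
\newcommand{\TT}{\EuScript{T}}
\newcommand{\UU}{\EuScript{U}}
\newcommand{\WW}{\EuScript{W}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\iso}{\cong}
\newcommand{\CC}{\mathit{CC}}
\newcommand{\CF}{\mathit{CF}}

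\begin{document}
\title[Lefschetz fibrations]{Poincar\'e duality and the natural transformation of a Lefschetz fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper completes a comparison between the Floer theory of a Lefschetz fibration and that of its fibre. Take an exact symplectic Lefschetz fibration $\pi: E^{2n+2} \rightarrow \C$ with fibre $M$, together with a basis of vanishing paths. The associated directed $A_\infty$-algebra $\A$ carries two bimodule maps
\[
\delta_M,\ \delta_E: \A^\vee \longrightarrow \A,
\]
or equivalently, two natural transformations from the Serre functor to the identity. The first is a boundary map, obtained from the vanishing cycles and Poincar\'e duality in $M$. The second is a continuation map, obtained from the Lefschetz thimbles and Poincar\'e duality in $E$. Seidel conjectured that the two agree \cite[Conjecture 4]{seidel06}. In \cite{I} he put the conjecture into the form considered here, and proved that $\delta_E = \delta_M \circ \Theta$ for some undetermined automorphism $\Theta$ of $\A^\vee$, with $\Z/2$-coefficients. Whether one can take $\Theta$ to be the identity was left open. Our main result settles this.

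\begin{theorem*}
The maps $\delta_E$ and $\delta_M$ are homotopic. This holds in the ungraded theory over $\Z/2$, and also in the $\Z$-graded theory over any field, when the canonical bundle of $E$ is trivialized.
\end{theorem*}

The precise statements are Theorems \ref{th:main} and \ref{th:signs}. In the ungraded theory, if $E$ contains a sphere on which $2c_1(E)$ takes the value $n+1$, we ask that $\delta_M$ be defined using small perturbation data. This is a choice which can always be made; for other choices, we give a formula for the difference. In the graded theory, one overall sign has to be fixed by the convention for boundary orientations.

Each of the two maps factors into finitely many steps, through intermediate bimodules $\B^c$ and $\UU^c$ respectively. Theorem \ref{th:filtered} identifies these factorizations on the cochain level. This answers a second question from \cite[Remark 7.2]{I}.

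Let us place this among the work done since \cite{I}. Seidel has extended the comparison to the multiplicative structure of the Fukaya category of the fibre \cite{VI}, and has constructed a quasi-isomorphism from the cone of a directly defined diagonal class to the bimodule of the fibre, in a setting which allows curvature \cite[Theorem 1.1]{V}. What has to be added in order to determine $\Theta$ is compatibility with Poincar\'e duality in the fibre; a question of that kind is raised in \cite[Remark 1.2]{V}. Such a compatibility is what the notion of relative Calabi-Yau structure expresses \cite{bd,kps}. Kuo and Li construct such structures in microlocal sheaf theory \cite{kl}. The closest Floer-theoretic precedent known to us is due to Campling \cite{campling}, who relates the duality on a category of Lagrangian cobordisms to that on the fibre.

Our tools come from \cite{I}: barriers, automatic regularity in the base, and the splitting of curves into base and fibre components. Hamiltonians with several turning points in the base also appear in \cite{bc}. The new ingredient is a Hamiltonian whose slope is negative, then positive, then negative again, with the vanishing paths crossing each other in the middle region. It produces two copies of the Floer complex of the fibre. One of them detects the unit, the other detects the trace, and the differential identifies the two. We retain the exactness assumptions of \cite{I} throughout, and do not address the stronger conjecture from \cite[Remark 1.2]{V} concerning cyclic $A_\infty$-structures.

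\section{The two constructions\label{sec:setup}}

This section fixes notation, and states the results from \cite{I} on which we rely. Until Section \ref{subsec:signs}, the coefficient field is $\K = \Z/2$ and there are no gradings.

\subsection{Geometric data}
Write $w = p+iq$ for the coordinate on $\C$, and $W_a = \{p \geq a\}$. Let $\pi: E \rightarrow \C$ be an exact symplectic Lefschetz fibration as in \cite[Definition 5.1]{I}, with $n \geq 1$. In particular, $\pi^{-1}(W_{-2}) = W_{-2} \times M$, with the product symplectic form and almost complex structure $I_E = i \times I_M$.

Fix a simply intersecting basis of vanishing paths $(l_1,\dots,l_m)$. These are disjoint outside $W_{-2}$, and $l_i \cap W_{-2}$ is the graph of a function $q_i(p)$, equal to a constant $o_i$ for $p \geq 1$. Set
\[
q_{ij} = q_j - q_i, \qquad o_{ij} = o_j - o_i.
\]
For $i<j$ the function $q_{ij}$ is nonincreasing, positive at $0$, negative at $1$, and has negative derivative on $(0,1)$. Hence $l_i$ and $l_j$ cross in a single point $w_{ij}$, with $0 < \mathrm{re}(w_{ij}) < 1$. Denote the thimbles by $L_i$ and the vanishing cycles by $V_i$, so that $L_i = l_i \times V_i$ over $W_{-2}$. The $V_i$ are assumed to intersect transversally and without triple points.

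Fix a function $g \geq 0$ on $[0,1]$ which vanishes near the endpoints and has integral $1$. We use three kinds of Riemann surfaces, each with a one-form $\gamma$.
\begin{itemize}
\item A {\em strip} is $\R \times [0,1]$, with an output at $s = -\infty$, an input at $s = +\infty$, and $\gamma = g(t)\,dt$.
\item A {\em unit surface} is the half-plane obtained by filling in the end $s = +\infty$ of the strip. It carries $\gamma = \xi(s)g(t)\,dt$, where $\xi$ decreases monotonically from $1$ (for $s \ll 0$) to $0$ (for $s \gg 0$). Thus $d\gamma \leq 0$.
\item A {\em trace surface} is obtained by filling in $s = -\infty$ instead, with $\xi$ increasing from $0$ to $1$. Thus $d\gamma \geq 0$.
\end{itemize}
The ends just mentioned are called {\em distinguished}. Each surface may have $d \geq 0$ additional boundary punctures, which are inputs. The boundary components are labeled by $\{1,\dots,m\}$, in such a way that the label increases across each additional puncture.

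\subsection{Structures from the fibre}
Let $R = \K e_1 \oplus \cdots \oplus \K e_m$. Take the $A_\infty$-algebra $\bar\A = \bigoplus_{i<j} \CF(V_i,V_j)$ over $R$, and $\A = R \oplus \bar\A$. Write $H(\frakC)$ for the homotopy category of $\bar\A$-bimodules, in which quasi-isomorphisms are invertible. A bimodule homomorphism is called {\em strict} if it has only a linear term. For $\phi: \PP \rightarrow \QQ$, $\Cone(\phi)$ is $\PP \oplus \QQ$, with $\QQ$ as a sub-bimodule. There are quasi-isomorphisms
\[
X: \CC(\bar\A,\PP) \longrightarrow \mathit{hom}_{\frakC}(\A,\PP), \qquad
Y: \CC(\bar\A,\PP^\vee) \longrightarrow \mathit{hom}_{\frakC}(\PP,\A^\vee),
\]
defined on Hochschild complexes \cite[Sections 2.5 and 3.1]{I}. The map $X$ commutes with strict homomorphisms, and the linear term of $X(\bar\Phi)$ takes $e_i$ to $e_i\bar\Phi^0$. The map $Y$ is natural in $\PP$ up to homotopy.

Choose a generic Hamiltonian $H$ on $M$, vanishing near $\partial M$, and regular families of almost complex structures. Consider the equation $(du - X_H \otimes \gamma)^{0,1} = 0$ with boundary on the $V_i$. Counting its solutions on strips, unit surfaces and trace surfaces yields, respectively, a bimodule and two cocycles:
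\[
\B = \textstyle\bigoplus_{i,j} \CF(V_i,V_j), \qquad \bar\Phi \in \CC(\bar\A,\B), \qquad \bar\Psi \in \CC(\bar\A,\B^\vee).
\]
Here $\CF(V_i,V_j)$ is generated by $\phi_H(V_i) \cap V_j$. Let $\B^+ \subset \B$ be spanned by the summands with $i<j$ and the elements $e_i\bar\Phi^0$. Set $\B^- = \B/\B^+$, and let $\Delta: \B^- \rightarrow \B^+$ be the boundary map. The cocycle $\bar\Phi$ takes values in $\B^+$, and $\bar\Psi$ descends to $\B^-$. By \cite[Propositions 2.1 and 3.1]{I},
\[
\Phi = X(\bar\Phi): \A \longrightarrow \B^+, \qquad \Psi = Y(\bar\Psi): \B^- \longrightarrow \A^\vee
\]
are quasi-isomorphisms. One defines
\begin{equation}
\delta_M = \Phi^{-1} \circ \Delta \circ \Psi^{-1}.
\end{equation}
For $c \in \R \setminus \{o_{ij}\}$, let $\F^c \subset \B$ be the sum of the $\CF(V_i,V_j)$ with $o_{ij} < c$. The intermediate bimodules of \cite[Remark 2.3]{I} are
\[
\B^c = \Cone(\B^+ \rightarrow \B/\F^c).
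\]
They come with projections $\B^c \rightarrow \B^{c'}$ for $c \leq c'$. For $c \ll 0 \ll c'$, the projection represents $\Delta$.

\subsection{Structures from the total space}
The thimbles define an $A_\infty$-algebra $\bar\TT$. If its almost complex structures are, over $W_0$, the products of $i$ and those used for $\bar\A$, then $\bar\TT = \bar\A$ \cite[Lemma 7.4]{I}. We always make such a choice.

For $c \notin \{o_{ij}\}$, the same count of strips in $E$ gives a bimodule $\UU^c$. It uses a $c$-displacement function as Hamiltonian. For us, this means a function which, up to a term with compact support in the interior of $E$, has the form $h(p) + \psi(p)H(x)$. Here $h = \psi = 0$ for $p \leq -1$, while $h' = c$ and $\psi = 1$ for $p \geq 2$. On a general surface, the slope at infinity of the inhomogeneous term is a one-form, whose exterior derivative is required to be nonpositive. Under that condition, solutions have bounded energy and remain in a compact subset \cite[Section 5.3]{I}.

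The following is established in \cite[Sections 6.4--6.5]{I}. There are continuation maps $\Gamma: \UU^c \rightarrow \UU^{c'}$ for $c \leq c'$, compatible with composition up to homotopy. They are quasi-isomorphisms if $[c,c']$ contains no $o_{ij}$. Write $\UU^{\pm} = \UU^{\pm C}$, where $C > \max |o_{ij}|$. Unit and trace surfaces give cocycles $\bar\Pi \in \CC(\bar\A,\UU^+)$ and $\bar\Xi \in \CC(\bar\A,(\UU^-)^\vee)$, for which
\[
\Pi = X(\bar\Pi): \A \longrightarrow \UU^+, \qquad \Xi = Y(\bar\Xi): \UU^- \longrightarrow \A^\vee
\]
are quasi-isomorphisms. Up to homotopy, these structures are independent of the auxiliary choices, and so is
\begin{equation}
\delta_E = \Pi^{-1} \circ \Gamma \circ \Xi^{-1}.
\end{equation}
We are therefore free to compute $\delta_E$ using any convenient choice.

\section{Geometry of the base}

\subsection{Barriers}
We need a version of the barrier argument from \cite[Section 4.4]{I} which allows any distribution of the limits. Let $S$ be one of our surfaces, and $v: S \rightarrow \C$ a smooth map with boundary on paths which are graphs over $p \geq -2$, converging along each end. Take a line $B = \{p = b\}$, $b > -2$, which is disjoint from the limits and transverse to both $v$ and $v|\partial S$. Suppose that along $v^{-1}(B)$,
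\[
(dv - \partial_q \otimes \kappa)^{0,1} = 0.
\]
Here $\kappa \in \Omega^1(S)$ vanishes near $\partial S$, and is an $s$-independent multiple of $dt$ far out on each end. For an end $\zeta$, let $q_{\zeta,k}$ be the height at which the path on the side $t = k$ meets $B$, and set
\[
a_\zeta = \int_{\{s\} \times [0,1]} \kappa - (q_{\zeta,1} - q_{\zeta,0}).
\]
Put $\epsilon_\zeta = 1$ for inputs and $\epsilon_\zeta = -1$ for outputs. Let $S_{\mathrm{left}}$ and $S_{\mathrm{right}}$ be the parts of $S$ mapped to $\{p \leq b\}$ and $\{p \geq b\}$.

\begin{lemma} \label{th:flux}
We have
\begin{equation} \label{eq:flux}
\sum_{\zeta\ \mathrm{left}} \epsilon_\zeta a_\zeta - \int_{S_{\mathrm{left}}} d\kappa
\;=\; -\sum_{\zeta\ \mathrm{right}} \epsilon_\zeta a_\zeta + \int_{S_{\mathrm{right}}} d\kappa \;\geq\; 0,
\end{equation}
and the inequality is strict unless $v^{-1}(B) = \emptyset$. In particular, $v$ lies entirely to the right of $B$ if all its limits do and $d\kappa \geq 0$. It lies entirely to the left if all its limits do and $d\kappa \leq 0$.
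\end{lemma}

\proof Put $\alpha = v^*dq - \kappa$. Along $v^{-1}(B)$, the equation says that $\alpha = -v^*dp \circ j_S$. Hence $\alpha$ is pointwise positive on $v^{-1}(B)$, oriented as the boundary of $S_{\mathrm{left}}$.

Truncate the ends of $S_{\mathrm{left}}$ and apply Stokes' theorem to $\alpha$. Besides $v^{-1}(B)$, the boundary consists of chains made up of arcs of $\partial S$ and cross-sections of ends. Each chain is either closed, or begins and ends on $B$. Since each path meets $B$ only once, the integral of $v^*dq$ over a chain is the sum of $\epsilon_\zeta(q_{\zeta,1} - q_{\zeta,0})$ over the ends which it contains. The form $\kappa$ contributes only on the cross-sections. This gives
\[
\int_{v^{-1}(B)} \alpha - \sum_{\zeta\ \mathrm{left}} \epsilon_\zeta a_\zeta = -\int_{S_{\mathrm{left}}} d\kappa.
\]
The same computation for $S_{\mathrm{right}}$, where the orientation of $v^{-1}(B)$ is reversed, gives the second expression. \qed

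By Sard's theorem, transversality holds for almost all $b$. Whenever we place a barrier in some interval, such a value is understood.

\subsection{Cauchy-Riemann operators}
The linearized equations in the base have the form
\begin{equation} \label{eq:operator}
DZ = \bar\partial Z - (i\,\mathrm{re}(Z) \otimes \beta)^{0,1}, \qquad Z: S \rightarrow \C, \quad \beta \in \Omega^1(S).
\end{equation}
Here $S$ is a disc with boundary punctures (possibly none), and the boundary conditions are real lines, none of which is vertical. At an end with boundary lines $\lambda_0$, $\lambda_1$, the linearized flow is a vertical shear. We assume that it does not take $\lambda_0$ to $\lambda_1$. Set $\deg(\zeta) = 0$ if the image of $\lambda_0$ has larger slope than $\lambda_1$, and $\deg(\zeta) = 1$ otherwise.

\begin{lemma} \label{th:regular}
The index of \eqref{eq:operator} is
\[
1 - \sum_{\mathrm{inputs}} \deg(\zeta) - \sum_{\mathrm{outputs}} (1-\deg(\zeta)).
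\]
If this is $0$, then $D$ is invertible. If it is $1$, then $D$ is onto, and its kernel is spanned by a nowhere vanishing function.
\end{lemma}

\proof By \cite[Sections 4.5--4.6]{I}, $\mathrm{index}(D) = 1 + \deg(\hat\lambda)$, where $\hat\lambda$ is the loop in $\R P^1$ obtained by closing up the boundary conditions across the ends. At an input, one uses the path from $\lambda_0$ to $\lambda_1$ with the largest angle below that of the linearized flow. At an output, one uses the path with the smallest angle above it. Compared with the path through non-vertical lines, this contributes $-\deg(\zeta)$ and $\deg(\zeta)-1$ respectively, which proves the formula.

The proof of \cite[Proposition 4.2]{I} shows that the zeros of a nonzero solution of $DZ = 0$ have positive multiplicities $m_z \in \frac12\Z$ satisfying $2\sum m_z \leq \deg(\hat\lambda)$. In index $0$, there are therefore no such solutions. In index $1$, they have no zeros. Evaluation at a boundary point is then injective on the kernel, which is hence one-dimensional. \qed

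\subsection{The profile}
Fix constants $C > D_0 > \sup |q_{ij}|$ and $D_1 > \sup |q_{ij}'|$, the suprema being over all $i,j$ and $p \geq -2$. Choose a smooth function $f$ with
\begin{equation} \label{eq:profile}
f(p) = \begin{cases} 0 & p \leq -1, \\ -C & -3/4 \leq p \leq -1/2, \\ C & -1/4 \leq p \leq 1, \\ -C & p \geq 2. \end{cases}
\end{equation}
We require that $f'>0$ on $(-1/2,-1/4)$ and $f'<0$ on $(1,2)$. On both intervals, $|f'| > D_1$ should hold wherever $|f| \leq D_0$.

For $c \in [-C,C] \setminus \{o_{ij}\}$, we define a truncation $f_c$. Choose $b_c \in [1,2]$ such that $f(b_c) \geq c$, and such that $[c,f(b_c)]$ contains no $o_{ij}$. Let $f_c$ be a smooth function which equals $f$ for $p \leq b_c$, is nonincreasing for $p \geq b_c$, and equals $c$ for $p \geq 2$. We take $b_{-C} = 2$ and $b_C = 1$, so $f_{-C} = f$. Let $h_c$ be the primitive of $f_c$ which vanishes for $p \leq -1$, and write $h = h_{-C}$. Its Hamiltonian vector field is $f(p)\partial_q$.

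Chords of $h$ from $l_i$ to $l_j$ in $W_{-3/4}$ correspond to solutions of $f(p) = q_{ij}(p)$. For each $(i,j)$, there are exactly two. The first, which we call of {\em type II}, lies over $(-1/2,-1/4)$ and has degree $0$. The second, of {\em type III}, lies over $(1,2)$ and has degree $1$. For $h_c$, the type II chords are the same, and the type III chord is present exactly when $o_{ij} > c$. The crossing points $w_{ij}$, $i<j$, have degree $0$.

\subsection{Counting solutions}
Consider maps $v: S \rightarrow W_{-3/4}$ with boundary on the $l_i$, converging to the points $w_{ij}$ at the additional punctures, and solving
\begin{equation} \label{eq:base}
(dv - X_h \otimes \gamma)^{0,1} = 0.
\end{equation}
On unit surfaces, we use $h_C$ instead of $h$. At a barrier $\{p = b\}$, Lemma \ref{th:flux} applies with $\kappa$ equal to the slope at $b$ times $\gamma$.

\begin{lemma} \label{th:count}
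For each fixed $S$, there is exactly one solution in the following cases:
\begin{itemize}
\item[(a)] $S$ is a strip, and its distinguished limits are both of type II or both of type III;
\item[(b)] $S$ is a unit surface, and its output is of type II;
\item[(c)] $S$ is a trace surface, and its distinguished input is of type III.
\end{itemize}
These solutions have index $0$. Moreover:
\begin{itemize}
\item[(d)] on a strip without additional punctures, there is exactly one solution up to translation with input of type II and output of type III. It has index $1$.
\end{itemize}
\end{lemma}

\proof The indices follow from Lemma \ref{th:regular}, which also shows that all solutions considered below are regular.

In cases (a)--(c), we first simplify the profile. If the limits are of type II, a barrier just to the left of $p = 1$ confines solutions to its left. We may then replace $f$ by the monotone function $f^+$ which equals $f$ on $[-3/4,1]$ and $C$ further right. If they are of type III, a barrier in $(-1/4,0)$ confines solutions to its right. We may then use the monotone function $f^-$ which equals $C$ for $p \leq 1$ and $f$ for $p \geq 1$. The signs of $d\kappa$ needed here are correct: $C\,d\gamma$ is nonpositive on unit surfaces, and nonnegative on trace surfaces.

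Now deform the problem in two steps. First, translate $f^\pm$ horizontally until its zero lies at $p = 1/2$. Next, deform the $q_i$ linearly to functions $-i\varepsilon\,\theta(p)$, where $i$ is the label and $\varepsilon>0$ is small. Here $\theta$ is nondecreasing, constant for $p \geq 1$, has positive derivative on $(0,1)$, and vanishes at $1/2$. The conditions imposed on the $q_{ij}$ are convex, hence hold throughout. Because $|(f^\pm)'| > D_1$ wherever $|f^\pm| \leq D_0$, each end has a unique possible limit at all times, and that limit is nondegenerate.

Barriers near $p = -5/8$ and $p = 3$ confine all solutions during the deformation. Indeed, in each of the three cases $d\kappa \geq 0$ at the first barrier, and $d\kappa \leq 0$ at the second. The energy is bounded, and the rescaling argument of \cite[Proposition 4.1]{I} bounds the derivatives and the $q$-coordinate. No strip can break off, since a strip with equal limits has zero energy. The parametrized moduli space is therefore a finite covering of the parameter interval.

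At the end of the deformation, all limits are equal to the point $1/2 \in \C$, and the constant map is a solution. Let $k$ be the primitive of the translated $f^\pm$ with $k(1/2) = 0$. All actions vanish, so any solution satisfies
\[
\int_S \tfrac12 |dv - X_k \otimes \gamma|^2 = \int_S k(v)\, d\gamma.
\]
The right hand side is zero in case (a). In case (b) we have $k \geq 0$ and $d\gamma \leq 0$, and in case (c) we have $k \leq 0$ and $d\gamma \geq 0$. Hence $dv = X_k \otimes \gamma$. This forces $\mathrm{re}(v) = 1/2$, and then $v$ is constant.

For (d), let the labels be $(i,j)$. Replace $h$ by $rh$ and $l_i$ by the graph of $q_i + (1-r)f$, for $r \in [0,1]$. The same barriers apply. There are always exactly two chords between them, so no breaking can occur, and the number of solutions up to translation is independent of $r$. For $r = 0$, we are counting holomorphic strips between two graphs which bound an embedded bigon. Such a strip has degree one over the bigon and zero elsewhere. By the Riemann mapping theorem, there is exactly one. \qed

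\section{Geometry of the total space}

\subsection{The choice of Hamiltonians\label{subsec:choices}}
Suppose that the data on the fibre have been fixed. Take a cutoff function $\psi$ with $\psi = 0$ for $p \leq -1$ and $\psi = 1$ for $p \geq -3/4$. To define $\UU^c$, we use
\begin{equation}
H_c = h_c(p) + \psi(p)H(x) + G.
\end{equation}
The term $G$ is independent of $c$, and has compact support in the interior of $\pi^{-1}(\{p < -3/4\})$. Over $W_{-3/4}$, the Hamiltonian vector field is $(f_c(p)\partial_q, X_H)$. Therefore $\UU^c$ has three kinds of generators:
\begin{itemize}
\item those of {\em type I}, which are chords lying over $\{p < -3/4\}$;
\item those of {\em type II}, given by a base chord of type II and a generator of $\B$;
\item those of {\em type III}, given by a base chord of type III and a generator of $\B/\F^c$.
\end{itemize}
Only the last kind depends on $c$. A generic choice of $G$ makes the type I chords nondegenerate. The remaining general position requirements follow from those in the fibre.

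Over $W_{-3/4}$, all families of almost complex structures are taken to be the product of $i$ and the corresponding family on the fibre. This applies to $\bar\TT$, $\UU^c$, $\bar\Pi$ and $\bar\Xi$, which correspond to $\bar\A$, $\B$, $\bar\Phi$ and $\bar\Psi$. We use the same families for all $\UU^c$.

For $\bar\Pi$ and $\bar\Xi$, the inhomogeneous terms are $H_C\gamma$ and $H_{-C}\gamma$, plus perturbations which are compactly supported in the interior of the half-plane times the interior of $\pi^{-1}(\{p<-3/4\})$. These are allowed, since $C\,d\gamma \leq 0$ on unit surfaces and $-C\,d\gamma \leq 0$ on trace surfaces. For $\Gamma: \UU^c \rightarrow \UU^{c'}$, we use
\[
\big(\eta(s)H_c + (1-\eta(s))H_{c'}\big)g(t)\,dt,
\]
where $\eta$ increases from $0$ to $1$. The almost complex structures for $\Gamma$ are those of the bimodules, pulled back under the map which divides the space of domains by translation.

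If $u$ solves one of these equations, Lemma \ref{th:flux} applies to $v = \pi(u)$ at any $b > -3/4$. The purpose of these choices is the following.

\begin{proposition} \label{th:structure}
There is a strict homomorphism $\rho: \UU^+ \rightarrow \B$ such that:

(i) $\UU^c = \Cone(\UU^+ \xrightarrow{\rho} \B \rightarrow \B/\F^c)$, and the continuation maps are the obvious projections. In particular, $\UU^- = \Cone(\rho)$.

(ii) $\rho$ takes $\bar\Pi$ to $\bar\Phi$.

(iii) The restriction of $\bar\Xi$ to $\B \subset \UU^-$ is $\bar\Psi$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The position of solutions}
In the next two lemmas, ``input'' refers to the distinguished input.

\begin{lemma} \label{th:position}
Let $u$ be a solution of the equation defining $\UU^c$.

(i) If the input is of type I, then so is the output.

(ii) If the input is of type III, then so is the output.

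(iii) If neither is of type I, then $u$ lies over $W_{-1/2}$.

The conclusion of (iii) also holds for solutions defining $\bar\Pi$ with output of type II, and for solutions defining $\bar\Xi$ with input of type III.
\end{lemma}

\proof Let $(i,j)$ be the labels at the input. For (i), put a barrier in $(-3/4,-1/2)$, where $\kappa = -C\gamma$ is closed. If the output is not of type I, the input is the only end on the left. The first expression in \eqref{eq:flux} is then $-C - q_{ij}(b) < 0$, a contradiction.

For (ii), take $b<1$ to the right of all crossing points, so that $\kappa = C\gamma$. If the output is not of type III, the input is the only end on the right. The second expression in \eqref{eq:flux} is then $-(C - q_{ij}(b)) < 0$.

In (iii), all limits are to the right of any barrier in $(-3/4,-1/2)$, and $d\kappa = 0$. The same barrier works for $\bar\Pi$, where $d\kappa = -C\,d\gamma \geq 0$. For $\bar\Xi$, take $b \in (-1/4,0)$. The input and all crossing points are to the right of it, and $d\kappa = C\,d\gamma \geq 0$. \qed

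The last step is the reason for placing the crossing points in the region of positive slope.

\begin{lemma} \label{th:truncate}
Let $c \leq c'$. Consider a solution of the equation for $\UU^c$, or for $\Gamma: \UU^c \rightarrow \UU^{c'}$, whose output is a generator of $\UU^{c'}$. Then its input is also a generator of $\UU^{c'}$, and it lies in the region $p < \min(b_c,b_{c'})$, where $H_c = H_{c'} = H_{-C}$.
\end{lemma}

\proof Take $b$ slightly smaller than $\min(b_c,b_{c'})$. Then $f(b)$ lies in the same component of $\R \setminus \{o_{ij}\}$ as $c'$, and $\kappa = f(b)\gamma$ is closed. The crossing points and the generators of $\UU^{c'}$ lie to the left of the barrier. Any other generator of $\UU^c$ lies to the right, and its labels satisfy $q_{ij}(b) < f(b)$. If the input were such a generator, the second expression in \eqref{eq:flux} would be negative. Hence all limits are on the left, and so is the solution. \qed

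\subsection{Transversality}
The almost complex structures are constrained over $W_{-3/4}$, so regularity needs an argument.

First consider a solution for $\UU^-$, $\bar\Pi$ or $\bar\Xi$ which lies over $W_{-3/4}$. It has the form $u = (v,u_M)$, where $v$ solves \eqref{eq:base} and $u_M$ solves the corresponding equation in the fibre. By Lemmas \ref{th:regular} and \ref{th:position}(ii), $D_v$ has index $0$ or $1$, and is onto. The linearized operator of $u$, extended by deformations of the domain, is block triangular. Its diagonal entries are $D_v$ and the extended operator of $u_M$. The latter is onto, because the data on the fibre are regular (for a stationary strip, it is invertible). Hence $u$ is regular.

Any other solution for $\UU^-$ has an output of type I, by Lemma \ref{th:position}. The almost complex structure is unconstrained near that limit. The argument with injective points from \cite[Section 7.4]{I} then shows that a generic choice is regular. Any other solution for $\bar\Pi$ or $\bar\Xi$ maps some open subset of the domain to $\{p<-3/4\}$. There, the inhomogeneous term can be varied freely, which again gives regularity for a generic choice. All these perturbations can be made arbitrarily small, and can be supported over the union of $W_{-1}$ and a fixed large disc.

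Finally, Lemma \ref{th:truncate} shows that every solution for $\UU^c$ or $\Gamma$ is also a solution of the equation for $\UU^-$. Its regularity follows from that already established.

\subsection{The bimodules and cocycles}
We can now prove Proposition \ref{th:structure}. Let $\NN \subset \UU^-$ be spanned by the generators of type III. By Lemmas \ref{th:position}(ii) and \ref{th:truncate}, it is a sub-bimodule with quotient $\UU^+$. By Lemma \ref{th:position}(iii) and Lemma \ref{th:count}(a), projection to $M$ identifies the moduli spaces whose distinguished limits are both of type III with the moduli spaces defining $\B$. Hence $\NN = \B$.

The components of the structure maps of $\UU^-$ which go from $\UU^+$ to $\NN$ form a bimodule homomorphism $\rho$, and tautologically $\UU^- = \Cone(\rho)$. By Lemma \ref{th:position}(i), $\rho$ vanishes on inputs of type I. A solution with input of type II and output of type III is a product $(v,u_M)$, where $v$ has index $1$. If there are additional punctures, the dimension of its moduli space exceeds that of the moduli space of $u_M$ by one, so it is never isolated. If there are none, it is isolated up to translation exactly when $u_M$ is stationary. By Lemma \ref{th:count}(d), $\rho$ is therefore strict, and takes each type II generator to the corresponding generator of $\B$.

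Lemma \ref{th:truncate} shows that $\UU^c$ is the quotient of $\UU^-$ by $\F^c \subset \NN$. It also shows that solutions of the continuation equation lie in the region where that equation is invariant under translation. The only isolated ones are then the stationary strips. Hence $\Gamma$ is the projection, which proves (i).

The cocycle $\rho(\bar\Pi)$ counts solutions on unit surfaces with output of type II. These are products, by Lemma \ref{th:position}. By Lemma \ref{th:count}(b), projection to $M$ identifies their moduli spaces with those defining $\bar\Phi$. This proves (ii). In the same way, Lemmas \ref{th:position} and \ref{th:count}(c) identify the moduli spaces for $\bar\Xi$ with input of type III with those defining $\bar\Psi$, which proves (iii). \qed

\section{Comparison results}

\subsection{The factorizations}
Since $\rho$ is strict, Proposition \ref{th:structure}(ii) implies that $\rho \circ \Pi = \Phi$ on the cochain level. Define
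\[
\WW^c = \Cone(\A \xrightarrow{\Phi} \B \rightarrow \B/\F^c).
\]

\begin{theorem} \label{th:filtered}
For $c \in [-C,C] \setminus \{o_{ij}\}$, there are quasi-isomorphisms
\[
\UU^c \longleftarrow \WW^c \longrightarrow \B^c.
\]
They commute on the cochain level with the continuation maps $\UU^c \rightarrow \UU^{c'}$ and the projections $\WW^c \rightarrow \WW^{c'}$, $\B^c \rightarrow \B^{c'}$. For $c = C$, they are $\Pi$ and $\Phi$.
\end{theorem}

\proof All three bimodules are cones of maps to $\B/\F^c$, with sources $\UU^+$, $\A$ and $\B^+$. The required homomorphisms are $(\Pi,\mathrm{id})$ and $(\Phi,\mathrm{id})$. They are quasi-isomorphisms because $\Pi$ and $\Phi$ are, and they commute with projections by construction. \qed

Up to the quasi-isomorphisms given by continuation, this covers all values of $c$.

\subsection{The bimodule maps}
Using the decomposition $\UU^- = \UU^+ \oplus \B$ as a vector space, define
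\begin{equation} \label{eq:nu}
\nu_i = \langle \bar\Xi^0, (e_i\bar\Pi^0,0) \rangle \in \K.
\end{equation}
Because $\A$ is directed, a cyclically composable chain in $\bar\A^{\otimes d} \otimes \A$ must have $d = 0$ and lie in $R$. Hence $\CC(\bar\A,\A^\vee) = R^\vee$, with zero differential. We think of $\nu = (\nu_1,\dots,\nu_m)$ as an element of that space.

\begin{proposition} \label{th:formula}
For any choice of data on the fibre, we have
\[
\delta_M = \delta_E + \delta_E \circ Y(\nu) \circ \delta_M \quad \text{in } H(\frakC).
\]
\end{proposition}

\proof Write $\WW = \WW^{-C} = \A \oplus \B$, with its projection $\pr: \WW \rightarrow \A$. Consider the quasi-isomorphisms
\[
\alpha = (\Pi,\mathrm{id}): \WW \longrightarrow \UU^-, \qquad \beta: \WW \longrightarrow \B^-,
\]
where $\beta$ is zero on $\A$ and the quotient map on $\B$. By Theorem \ref{th:filtered} and the definition of the boundary map, $\Gamma\alpha = \Pi\,\pr$ and $\Delta\beta = \Phi\,\pr$ in $H(\frakC)$. Therefore
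\begin{equation} \label{eq:two-deltas}
\delta_E = \pr \circ (\Xi\alpha)^{-1}, \qquad \delta_M = \pr \circ (\Psi\beta)^{-1}.
\end{equation}

By Proposition \ref{th:structure}(iii), the cocycles $\alpha^*\bar\Xi$ and $\beta^*\bar\Psi$ in $\CC(\bar\A,\WW^\vee)$ have the same restriction to $\B$. Their difference is therefore pulled back from $\CC(\bar\A,\A^\vee) = R^\vee$. To determine it, evaluate on $(e_i,0)$. The linear term of $\alpha$ takes this element to $(e_i\bar\Pi^0,0)$, while $\beta$ kills it. Hence $\alpha^*\bar\Xi - \beta^*\bar\Psi = \pr^*\nu$. Naturality of $Y$ now gives
\[
\Xi\alpha = \Psi\beta + Y(\nu) \circ \pr \quad \text{in } H(\frakC).
\]
Compose with $(\Psi\beta)^{-1}$ on the right and $\delta_E$ on the left, and use \eqref{eq:two-deltas}. \qed

It remains to compute the numbers $\nu_i$. By definition, $\nu_i$ counts pairs of index zero solutions with boundary on $L_i$, one on a unit surface and one on a trace surface, which have no additional punctures and share their limit. Gluing such a pair topologically gives a disc in $(E,L_i)$. By additivity of the index, its Maslov index $\mu$ satisfies
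\begin{equation} \label{eq:maslov}
n+1+\mu = 0.
\end{equation}
We say that a property holds for {\em small data} on the fibre if it holds whenever $H$ is sufficiently close to $0$, and the almost complex structures defining $\bar\Phi^0$ and $\bar\Psi^0$ (including their values on the ends) are sufficiently close to $I_M$, in the $C^\infty$-topology. The functions $f$, $g$, $\xi$, $\psi$ are kept fixed here.

\begin{lemma} \label{th:small}
For small data on the fibre, the choices in Section \ref{subsec:choices} can be made so that $\nu = 0$.
\end{lemma}

\proof The closed subset $Z_i = L_i \cup (W_{-2} \times V_i) \subset E$ deformation retracts onto $L_i$, hence is contractible. The complex vector bundle $TE$ is therefore trivial over a neighbourhood of $Z_i$. Since $L_i$ is simply connected, any disc in that neighbourhood with boundary on $L_i$ has $\mu = 0$, which violates \eqref{eq:maslov}.

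If the data on the fibre are small, we can choose $G$ and the other perturbations to be small, and the almost complex structures defining $\bar\Pi^0$, $\bar\Xi^0$ to be close to $I_E$. It is enough to show that as these data converge to $0$ and $I_E$, the solutions with $d = 0$ and boundary on $L_i$ remain in a fixed compact subset and approach $Z_i$ uniformly.

The estimates of \cite[Section 5.3]{I} do not use nondegeneracy of the chords, and are uniform for a convergent sequence of data. They bound the energies, the images and, by the rescaling argument, the derivatives of our solutions. Suppose that there is a sequence of solutions $u_k$, and points $z_k$, such that $u_k(z_k)$ stays away from $Z_i$. Pass to a subsequence, translating along the end if $z_k$ goes to infinity. The limit is a map $u$, defined on a half-plane or strip, with boundary on $L_i$ and not contained in $Z_i$. It has finite energy, bounded image and bounded derivatives. It solves the equation with almost complex structure $I_E$ and Hamiltonian $h_{\pm C}(p)$.

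Take a function $\chi(p) \in [0,1]$ which vanishes for $p \leq -2$, and equals $1$ exactly for $p \geq -3/2$. Set
\[
\omega' = \omega_E - \pi^*(\chi(p)\,dp \wedge dq).
\]
This form is exact and vanishes on $L_i$. Over $\{p \leq -1\}$ the map $u$ is holomorphic. Over $W_{-3/2}$ we have $\omega' = \omega_M$, and the $M$-component of $u$ is holomorphic. Hence $u^*\omega' \geq 0$ pointwise.

Since the energy is finite, each end contains a sequence of cross-sections converging to a chord of $h_{\pm C}$ from $L_i$ to itself. Every such chord is constant, because the flow is vertical and $l_i$ is a graph wherever the flow is nontrivial. Stokes' theorem gives $\int u^*\omega' = 0$, so $u^*\omega' = 0$ everywhere.

It follows that $u$ is locally constant over $\{p < -3/2\}$. If it meets that region, it is constant, with value in $L_i$. Otherwise, it lies over $W_{-3/2}$ and has constant $M$-component, with value in $V_i$. In both cases its image is contained in $Z_i$, which is a contradiction. \qed

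\begin{theorem} \label{th:main}
Over $\K = \Z/2$, the homomorphisms $\Pi^{-1} \circ \Gamma \circ \Xi^{-1}$ and $\Phi^{-1} \circ \Delta \circ \Psi^{-1}$ are homotopic, for all small data on the fibre. If $2c_1(E)$ does not take the value $n+1$ on $\pi_2(E)$, for instance if $n$ is even or $c_1(E) = 0$, the same holds without smallness.
\end{theorem}

\proof By Proposition \ref{th:formula}, it is enough to have $\nu = 0$. For small data, this is Lemma \ref{th:small}. In general, since $L_i$ is contractible, the Maslov index of a disc in $(E,L_i)$ is the value of $2c_1(E)$ on a sphere. Under the stated assumption, \eqref{eq:maslov} has no solutions. \qed

\begin{remark}
Passing from $\bar\Psi$ to $\Psi$ uses the vanishing of $\langle \bar\Psi^0, e_i\bar\Phi^0 \rangle$. In homotopical terms, one is choosing the zero nullhomotopy, and the other possible choices are parametrized by $R^\vee$. This accounts for the shape of Proposition \ref{th:formula}. We do not know whether $\nu \neq 0$ actually occurs for some large Hamiltonian.
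\end{remark}

\subsection{Signs and gradings\label{subsec:signs}}
Now let $\K$ be any field, and suppose that the canonical bundle of $E$ is trivialized, as in \cite{seidel06}. Choose a grading and orientation of each $L_i$, and take its unique {\em Spin} structure. Orient the graphs $l_i \cap W_{-2}$ by $p$, and grade them by taking the angles of their tangent lines in $(-\pi/2,\pi/2)$. Writing the structures on $L_i$ as products over $W_{-2}$ defines the corresponding structures on $V_i$.

The constructions of Section \ref{sec:setup} are then carried out with determinant lines, following \cite[Sections 11--12]{book}. A generator $y$ has a graded line $\mathfrak{o}_y$, the determinant of an orientation operator on a half-plane. For a solution $u$, gluing gives an isomorphism
\begin{equation} \label{eq:gluing}
\det(D_u) \otimes \bigotimes_{\text{inputs } y} \mathfrak{o}_y \iso \mathfrak{o}_{\mathrm{output}}.
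\end{equation}
For a trace surface, the right hand side is replaced by the top exterior power of the tangent space of the Lagrangian submanifold. The contribution of an isolated solution is determined by \eqref{eq:gluing} and the orientation of the space of domains. We use the same orientations of those spaces for $M$ and $E$, and the Koszul rule for reordering factors. The cones appearing above, as well as $\B^-$, are shifted by $[-1]$. Both $\delta_M$ and $\delta_E$ become maps $\A^\vee[-n-1] \rightarrow \A$ of degree zero.

\begin{theorem} \label{th:signs}
In this setting Theorem \ref{th:filtered} holds, and $\delta_E = \pm\delta_M$ in $H(\frakC)$ for any choice of data on the fibre. The sign depends only on $n$ and the orientation conventions.
\end{theorem}

Reversing the orientations of all the $V_i$ changes the sign of $\Psi$, and hence of $\delta_M$. One can therefore make the sign equal to $+$ by the convention for orienting $V_i$ as the boundary of $L_i$.

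\proof The moduli spaces are the same as before. We need to orient the product solutions $u = (v,u_M)$. For those, all operators in \eqref{eq:gluing} split as direct sums, so the isomorphism is the tensor product of one from the base and one from the fibre. The {\em Spin} structures enter only into the second factor.

By our choice of gradings, the operators from the base can be taken to be of the form \eqref{eq:operator}, with non-vertical boundary conditions. This includes the orientation operators, whose index is the degree of the chord. Apply Lemma \ref{th:regular}. An operator of index $0$ is invertible, so its determinant line is canonically trivial. For an operator of index $1$ on a half-plane or closed disc, the real part of a nonzero element of the kernel has constant sign along the boundary. This identifies the determinant line, up to positive multiples, with $\ell = \R\,\partial_p$ placed in degree $1$.

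These identifications are preserved under deformations within our class of operators. They are also preserved by gluing on invertible operators, since the glued kernel element is close to the original one near a fixed boundary point. Hence $\mathfrak{o}_y$ is the line of the corresponding generator in the fibre if $y$ is of type II or belongs to $\bar\TT$, and is the tensor product of $\ell$ with that line if $y$ is of type III. Moreover, for the solutions in Lemma \ref{th:count}(a)--(c), and for the index zero polygons in the base which enter into $\bar\TT$, the base factor of \eqref{eq:gluing} is the identity map of $\R$ or $\ell$.

It follows that $\bar\TT = \bar\A$, that $\NN = \ell \otimes \B = \B[-1]$, and that the type II part of $\bar\Pi$ is $\bar\Phi$, all with the correct signs. The restriction of $\bar\Xi$ to $\NN$ is the tensor product of $\bar\Psi$ and a fixed trivialization of $\ell$, namely the one relating the orientations of $L_i$ and $V_i$.

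For the strip in Lemma \ref{th:count}(d), the kernel is spanned by $\partial_s v$. Its real part along the boundary is negative for all $(i,j)$, since $v$ runs from the type III chord to the type II chord as $s$ increases. Hence the component of the differential from type II to type III is the tensor product with a fixed generator of $\ell$. Use that generator to identify $\NN$ with $\B[-1]$. Stationary solutions of the continuation equation contribute the identity. Thus parts (i) and (ii) of Proposition \ref{th:structure} hold as stated, and (iii) holds up to a single sign determined by conventions.

The proofs of Theorem \ref{th:filtered} and Proposition \ref{th:formula} now apply, with $\bar\Psi$ multiplied by that sign. Finally, $\nu = 0$, because $\bar\Pi^0$ has degree $0$, whereas $\bar\Xi^0$ is nonzero only on elements of degree $n+1$. \qed

\end{document}
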